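\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\setlist[enumerate]{label=(\roman*),itemsep=0.2em,topsep=0.3em}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ztwo}{\mathbb Z_2}
\newcommand{\Dinf}{D_\infty}
\newcommand{\Alt}{\mathbf A}
\newcommand{\Full}{\mathbf F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Xc}{\mathcal X}
\newcommand{\acts}{\curvearrowright}
\newcommand{\Fix}{\operatorname{Fix}}

\title{A short construction of continuum many\\
simple torsion amenable groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
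\maketitle

\begin{abstract}
Y.~Zhang recently obtained continuum many finitely generated simple torsion
amenable groups of exponential growth, as alternating full groups of Toeplitz
extensions of a Grigorchuk action, with orbital graphs of arbitrarily large
repetitivity. We give a shorter proof of this theorem, and of the containment
theorem and the entropy criterion behind it. Growth and repetitivity both come
from counting the subwords of one Toeplitz word. The groups are told apart by
realizing them as quotients of one finitely generated group. Semicocycle
extensions, invariant measures, marker constructions and Rubin's reconstruction
theorem are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider an action of $\Dinf=\langle a,b\mid a^2=b^2=1\rangle$ on a Cantor set
$X$, and set $T=ab$. A \emph{finite fragmentation} of the action is a group
$G=\langle A\cup B\rangle$, where $A$ and $B$ are finite groups of
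homeomorphisms with $Ax=\{x,ax\}$ and $Bx=\{x,bx\}$ for all $x$. Nekrashevych
\cite{Nek18} introduced fragmentations and showed that, for minimal actions, a
purely non-Hausdorff (PNH) singularity makes them torsion. Their alternating full
groups $\Alt(G,X)$ gave the first simple groups of intermediate growth.

The Grigorchuk groups $G_\omega$, for $\omega\in\{0,1,2\}^\N$, are the basic
examples \cite{Gri85}. We use the Gray code to view the boundary $\partial T_2$
of the binary tree as the ring $\Ztwo$ of dyadic integers, with valuation $\nu$;
see \cite[Example~3.3]{Nek18} and \cite[Section~2]{Zh}. Then $az=1-z$ and
$bz=-z$, and $G_\omega$ is the fragmentation with $A=\{1,a\}$ and
$B=\{1,b_0,b_1,b_2\}$, where $b_i$ is the identity on
\[
 P_i=\{z\ne0:\omega_{\nu(z)}=i\}
\]
and equals $b$ elsewhere. If each of $0,1,2$ occurs in $\omega$ with bounded
gaps, then $\omega$ is an \emph{LR parameter}; LR stands for linearly repetitive.

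\subsection*{Main results}

The three theorems below are due to Zhang \cite{Zh}. Our aim is a simpler proof
of the last one, and the first two are proved in full on the way. The remaining
terms are defined in Section~\ref{sec:prelim}.

\paragraph{A fragmentation containing the alternating full group.}
The labels of the two edges at $T^nx$ in the orbital graph of $G$ form the
\emph{cell}
\[
 \gamma_G(x)(n)=\bigl(\{s\in A:sT^nx\ne T^nx\},\ \{s\in B:sT^nx\ne T^nx\}\bigr).
\]
For an expansive action, fix a finite clopen partition $\Qc$ that generates for
$T$, and let $w_X(x)(n)$ be the atom containing $T^nx$. We write $\Omega(u)$ for
the shift orbit closure of a sequence $u$, and $u\vee v$ for the sequence of
pairs $(u(n),v(n))$.

\begin{mainthm}[Containing fragmentation]\label{thm:A}
Let $G$ be a finite fragmentation of a minimal expansive Cantor action
$\Dinf\acts X$. This action has a finite fragmentation $H$ with
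$G\le H\le\Full(G,X)$, hence with the same germs as $G$, that contains
$\Alt(G,X)$ with finite index. At every regular point $x$ the orbital graphs of
$G$ and $H$ are two-sided lines, and there is a conjugacy
$\Omega(\gamma_H(x))\to\Omega(\gamma_G(x)\vee w_X(x))$ taking $\gamma_H(x)$ to
$\gamma_G(x)\vee w_X(x)$.
\end{mainthm}

\paragraph{From entropy to growth.}
Distinct itineraries of $T$ give rise to distinct short elements of $H$, up to
bounded multiplicity. This yields the following criterion.

\begin{mainthm}[Entropy criterion]\label{thm:B}
In Theorem~\ref{thm:A}, suppose that $h_{\rm top}(T)>0$. Then $\Alt(G,X)$ is a
finitely generated simple amenable group of exponential growth. It is torsion if
$G\acts X$ has a PNH singularity.
\end{mainthm}

\begin{mainthm}[Continuum many groups]\label{thm:C}
Let $\omega$ be an LR parameter and let $F:\N\to\N$. There are $2^{\aleph_0}$
minimal expansive Toeplitz $\Dinf$-systems $X_\lambda$, on each of which
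$G_\omega$ acts faithfully as a fragmentation, with the following properties.
\begin{enumerate}
\item $G_\omega\acts X_\lambda$ is an almost one-to-one extension of
$G_\omega\acts\partial T_2$ and has a PNH singularity.
\item Its labeled orbital graphs at regular points are those of
$G_\omega\acts\partial T_2$, and they are LR.
\item The groups $L_\lambda=\Alt(G_\omega,X_\lambda)$ are finitely generated,
simple, torsion, amenable and of exponential growth.
\item The groups $L_\lambda$ are pairwise nonisomorphic.
\item For every finite generating set, every orbital graph of $L_\lambda$ has
repetitivity uniformly larger than $F$ up to linear rescaling.
\end{enumerate}
\end{mainthm}

The proof starts from a symmetric Toeplitz word $u$ with exponentially many
subwords of length $n$, of which at most $n^3+1$ occur in a prescribed, very long
window around the origin. The first count gives (iii), and the gap between the
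two counts gives (v). We obtain $X_\lambda$ by adding to $u$ a second track that
encodes a set $\lambda$. All the $X_\lambda$ lie in one expansive, nonminimal
system. Its alternating full group is finitely generated and maps onto the
$L_\lambda$ with distinct kernels, which gives (iv).

\subsection*{Comparison with earlier work}

We know of no proof of Theorem~\ref{thm:C} other than Zhang's. We keep its plan
of lifting $G_\omega$ to a Toeplitz system of positive entropy, and the lifting
formula \cite[Lemma~5.2]{Zh}. We also keep two of its devices: words that traverse
a segment geodesically (\cite[Proposition~4.12]{Zh}, compare
\cite[Proposition~4.3]{Nek25}), and reading clopen sets from supports of
three-cycles \cite[Proposition~3.13]{Zh}. Four steps are replaced.

\begin{enumerate}[label=(\arabic*)]
\item \emph{Nonisomorphism.} In \cite[Lemma~5.12 and Theorem~5.14]{Zh} this rests
on a branching family of marker extensions and on Rubin's theorem. Here it is the
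count of kernels in Lemma~\ref{lem:kernels}. Such counts are classical, see
\cite{Gri85}, and Matui restricts one generating set to several minimal subshifts
in the proof of \cite[Theorem~5.7]{Mat06}.

\item \emph{Repetitivity.} In \cite[Proposition~5.10]{Zh} this requires a second
extension, built from sparse markers. Here it follows from the exponential
complexity that is needed anyway. Our word is a symmetric variant of the Toeplitz
words with sparse periodic parts used in \cite{DK15}.

\item \emph{Entropy.} In \cite[Sections~3.1 and~4.1]{Zh} entropy reaches the
orbital line through partial codings, semicocycle extensions and the variational
principle. Here we count itineraries directly.

\item \emph{Containment and finite index.} That $\Alt(G,X)$ lies in a
fragmentation goes back to \cite{Nek18}. The germ-preserving version
\cite[Lemma~3.16]{Zh} treats isotropy germs separately, and an auxiliary point
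lets us avoid this. For the finite index, \cite[Proposition~3.20]{Zh} invokes the
simplicity theorem of \cite{MB17}. We need only the classical remark, also used in
\cite{MB17}, that elements with disjoint supports commute.
\end{enumerate}

The only substantial results we quote are collected in Theorem~\ref{thm:cited}.
All of them are also used in \cite{Zh}, and none concerns growth, repetitivity or
isomorphism types. We do not revisit Zhang's separate results on the conditions
$(W)$ and $(U)$, or the description of the fibers and invariant measures of the
marker extensions.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the terminology. Theorems~\ref{thm:A},
\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:contain},
\ref{sec:entropy} and~\ref{sec:construction}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Full groups, singularities and repetitivity}

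Let $G$ act on a Cantor set $X$ with all orbits infinite. The \emph{topological
full group} $\Full(G,X)$ consists of the homeomorphisms that agree near each point
with an element of $G$. Suppose that $U$ is clopen, $g_0=1$, $g_1,g_2\in G$, and
the sets $g_iU$ are pairwise disjoint. The associated \emph{three-cycle} acts as
$g_{i+1}g_i^{-1}$ on $g_iU$, with indices modulo $3$, and fixes all other points.
The three-cycles generate the \emph{alternating full group} $\Alt(G,X)$, a normal
subgroup of $\Full(G,X)$ \cite[Section~3]{Nek19}. Any three distinct points of an
orbit are permuted cyclically by a three-cycle supported arbitrarily close to
them.

A point $x$ is \emph{regular} if every $g\in G$ fixing $x$ is the identity near
$x$, and \emph{singular} otherwise. A singular point $x$ is \emph{PNH} if the
interior of $\Fix(g)$ accumulates at $x$ for every $g$ fixing $x$. These notions
depend only on germs, so they are the same for all groups between $G$ and
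$\Full(G,X)$.

\begin{thm}[Quoted results]\label{thm:cited}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let a finitely generated group $G$ act on a Cantor set $X$ with all orbits
infinite. If the action is minimal, then $\Alt(G,X)$ is simple. If it is
expansive, whether minimal or not, then $\Alt(G,X)$ is finitely generated
\cite[Theorems~4.1 and~5.6, Proposition~5.5]{Nek19}.
\item A finite fragmentation of a minimal Cantor action of $\Dinf$ is amenable
\textup{(}\cite[Proposition~5.1]{Nek18}, based on \cite{JM13}\textup{)}. It is
torsion if it has a PNH singularity \cite[Theorem~4.1]{Nek18}.
\end{enumerate}
\end{thm}

For a finite generating set $S$, an \emph{orbital graph} $\Gamma$ has an orbit as
its vertex set, and an edge labeled $s$ from $y$ to $sy$ for each $s\in S$. Its
\emph{repetitivity} $R_\Gamma(r)\le\infty$ is the least $R$ such that every ball
of radius $R$ contains an $r$-ball of $\Gamma$ of each rooted labeled isomorphism
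type that occurs in $\Gamma$. The graph is \emph{LR} if $R_\Gamma(r)=O(r)$. As in
\cite{Zh}, the repetitivity is \emph{uniformly larger than $F$ up to linear
rescaling} if, for each integer $C\ge1$,
\begin{equation}\label{eq:larger}
 R_\Gamma(r)>C\,F(Cr+C)+C\qquad\text{for all large }r.
\end{equation}
Here $F$ is first replaced by its nondecreasing envelope, so we assume throughout
that $F$ is nondecreasing.

\subsection*{Fragmentations}

Let $\Dinf$ act on a Cantor set $X$ with all orbits infinite, and let $G$ be a
finite fragmentation. Then $T$ has no periodic points; in particular $ax\ne bx$
for all $x$. Call $x$ \emph{free} if its stabilizer in $\Dinf$ is trivial. The
edges $\{y,ay\}$ and $\{y,by\}$ make the orbit of a free point a two-sided line.
Any other orbit is a ray whose endpoint is fixed by $a$ or $b$.

Homeomorphisms that preserve every set $\{x,ax\}$, such as the elements of $A$,
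commute with each other and square to the identity. Near a point moved by $a$,
each of them equals $1$ or $a$, by continuity. The same holds for $b$.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item For $x,y\in X$ and $d\in\Dinf$, some $g\in G$ satisfies $gx=dx$ and $gy=dy$.
If $d=T$, one can take $g\in AB$. In particular, $G$ acts expansively if $\Dinf$
does.
\item Every germ of an element of $G$ is a germ of an element of $\Alt(G,X)$.
\item If the action is minimal, the regular points are exactly the free points,
and they are dense.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $s,s'\in A$ with $sx=ax$ and $s'y=ay$. One of $s,s',ss'$ agrees with $a$
at both points. Argue likewise for $b$, and compose.

(ii) If $gx\ne x$, a three-cycle with $g_1=g$ agrees with $g$ near $x$. If $gx=x$,
write $g=h^{-1}(hg)$ with $hx\ne x$.

(iii) Near a free point every $g\in G$ equals an element of $\Dinf$, so free
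points are regular. If a reflection $r$ fixes $x$, then the dense orbit of $x$ is
$\{T^nx\}$, and $rT^nx=T^{-n}x\ne T^nx$ for $n\ne0$. So $\Fix(r)$ is nowhere
dense, and free points are dense by Baire's theorem. Finally, suppose $ax=x$. Then
the finite group $A$ fixes $x$, and it is not trivial near $x$ because $a$ is not.
So the orbit of $x$ consists of singular points. The same applies if $bx=x$.
\end{proof}

\subsection*{Dyadic Toeplitz words}

On bi-infinite words, $T$ denotes the shift $(Tx)(n)=x(n+1)$. A word $u$ is
\emph{dyadic Toeplitz} if for each $n$ it is constant on $n+2^k\Z$ for some $k$.
In that case $T^{n_i}u\to u$ whenever $n_i\to0$ in $\Ztwo$, so $u$ is uniformly
recurrent and $\Omega(u)$ is minimal. The next fact is classical \cite{Dow05}.

\begin{lem}[Phase map]\label{lem:phase}
If $u$ is dyadic Toeplitz and not periodic, then $T^nu\mapsto n$ extends to a
continuous surjection $\Omega(u)\to\Ztwo$.
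\end{lem}

\begin{proof}
The closure $Y$ of $\{(T^nu,n):n\in\Z\}$ in $\Omega(u)\times\Ztwo$ is minimal, since
$(u,0)$ is uniformly recurrent. Its only point over $m\in\Z$ is $(T^mu,m)$.
Suppose that $(x,z),(x,z+d)\in Y$ with $d\ne0$. By minimality, adding $d$ to the
second coordinate preserves $Y$. So does adding any element of the closed subgroup
generated by $d$, and this subgroup contains some $2^k$. Hence $(u,2^k)\in Y$ and
$T^{2^k}u=u$, a contradiction. Thus the compact set $Y$ is the graph of the
required map.
\end{proof}

\section{Containing fragmentations and orbital graphs}\label{sec:contain}

In this section and the next, $G$ is a finite fragmentation of a minimal Cantor
action $\Dinf\acts X$, and $L=\Alt(G,X)$.

\subsection{Cutting the generators along a partition}

For $s\in A\cup B$ and an $s$-invariant clopen set $E$, let $s_E\in\Full(G,X)$
equal $s$ on $E$ and the identity elsewhere. Let $\Pc$ be a finite clopen
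partition, and write $\Pc(x)$ for the atom containing $x$. The \emph{color} of an
edge $\{x,y\}$ is the set $\{\Pc(x),\Pc(y)\}$. For $s\in A$ and a color $e$, put
\[
 s_e=s_E,\qquad\text{where }E=\bigl\{x:\{\Pc(x),\Pc(ax)\}=e\bigr\}.
\]
For $s\in B$, use $b$ in place of $a$. Since $s=\prod_es_e$, these elements
generate finite abelian groups $A_\Pc\supseteq A$ and $B_\Pc\supseteq B$. So
$H_\Pc=\langle A_\Pc\cup B_\Pc\rangle$ is a finite fragmentation of the same
action, and $G\le H_\Pc\le\Full(G,X)$.

If an $s$-invariant set $E$ is a union of atoms, then $s_E$ is the product of the
$s_e$ over the colors $e$ whose atoms lie in $E$. Hence any given $s_E$ belongs to
$H_\Pc$ once $\Pc$ is \emph{fine enough}, that is, once its atoms have small enough
diameter.

\begin{lem}[Containment]\label{lem:contain}
$L$ lies in the group $H_\infty$ generated by all the $s_E$.
\end{lem}

\begin{proof}
For $g\in G$ and a clopen set $V$ disjoint from $gV$, let $\tau(g,V)$ be the
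involution that exchanges $V$ and $gV$ by $g^{\pm1}$ and fixes all other points.

Let $g=s_n\cdots s_1$ be a nonempty word in $A\cup B$ whose path from a point $z$
never returns to $z$. If a clopen set $V$ lies close enough to $z$, it is disjoint
from each $V_i=s_i\cdots s_1V$, $1\le i\le n$. The element
\[
 k=(s_n)_{V_{n-1}\cup V_n}\cdots(s_2)_{V_1\cup V_2}
\]
then fixes $V$ pointwise and equals $s_n\cdots s_2$ on $V_1$. Therefore
\begin{equation}\label{eq:swap}
 \tau(g,V)=k\,(s_1)_{V\cup V_1}\,k^{-1}\in H_\infty .
\end{equation}

Now take a three-cycle given by $U$ and words $g_0=1,g_1,g_2$, and let $x\in U$.
Choose a point $z$ in the orbit of $x$ that is not on the paths of these words
from $x$, and a shortest word $h$ with $hx=z$. The path of $g_ih^{-1}$ from $z$
never returns to $z$. By \eqref{eq:swap}, for every clopen $U'\subseteq U$ close
enough to $x$, the three involutions $\tau_i=\tau(g_ih^{-1},hU')$ lie in
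$H_\infty$. The product $\tau_0\tau_2\tau_1\tau_0$ is the three-cycle given by
$U'$ and the $g_i$. By compactness $U$ is a finite disjoint union of such sets
$U'$, and the original three-cycle is the product of the corresponding ones.
\end{proof}

\begin{lem}[Finite index]\label{lem:index}
If $\Pc$ is fine enough, then $H_\Pc\cap L$ has finite index in $H_\Pc$.
\end{lem}

\begin{proof}
Put $N(x)=\{x,ax,bx\}$. For any $x,y\in X$, some $c\in L$ satisfies
$cN(x)\cap N(y)=\varnothing$: send the points of $N(x)$ outside $N(x)\cup N(y)$ by
three-cycles with disjoint supports. For fixed $c$ this condition is open in
$(x,y)$. By the Lebesgue number lemma in $X\times X$, if $\Pc$ is fine enough, then
for any atoms $U,V$ some $c\in L$ satisfies $cN(U)\cap N(V)=\varnothing$.

Each generator $s_e$ is supported in $N(U)$ for $U\in e$. So, for any two
generators, an $L$-conjugate of the first commutes with the second. The image of
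$H_\Pc$ in $\Full(G,X)/L$ is thus generated by finitely many commuting
involutions, and is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The group $L$ is finitely generated by Lemma~\ref{lem:basic}(i) and
Theorem~\ref{thm:cited}(a). By Lemmas~\ref{lem:contain} and~\ref{lem:index},
$H=H_\Pc$ contains $L$ with finite index whenever $\Pc$ is fine enough. Regular
orbits are lines by Lemma~\ref{lem:basic}(iii).

It remains to compare the cell sequences; this part is not used later. We may
assume that $\Pc$ refines $\Qc$ and, by compactness, that $\Pc(ay)\ne\Pc(by)$ for
all $y$. At a free point $y$, knowing the cell of $H$ amounts to knowing which
generators $s_e$ move $y$, that is, to knowing the cell of $G$ and the colors of
the two edges at $y$. These two colors intersect in $\{\Pc(y)\}$, so they
determine $w_X(y)(0)$. Conversely, they are locally constant on $X$, so a fixed
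finite window of $w_X(y)$ determines them. Thus $\gamma_H(x)$ and
$\gamma_G(x)\vee w_X(x)$ are images of each other under sliding block codes. The
two codes are mutually inverse on the shift orbits, hence on their closures.
\end{proof}

\subsection{Reading itineraries from orbital balls}

The \emph{$\Pc$-itinerary of length $n$} of a point $x$ is
$(\Pc(x),\Pc(Tx),\dots,\Pc(T^{n-1}x))$.

\begin{lem}\label{lem:read}
Let $S$ be a finite generating set of $L$, and let $\Pc$ be a finite clopen
partition. There is an integer $K\ge1$ such that, for all $n$, points with
isomorphic rooted $S$-labeled balls of radius $Kn$ have the same $\Pc$-itinerary
of length $n$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(ii), each $z\in X$ has a neighborhood
$O_z\subseteq\Pc(z)$ on which every $g\in AB$ agrees with some $g_z\in L$. By
minimality, some three-cycle $c_z$ supported in $O_z$ moves $z$. Choose finitely
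many $z$ so that every point is moved by one of the $c_z$. Let $K$ bound the
$S$-lengths of the corresponding elements $c_z$ and $g_z$.

Suppose that $x$ and $y$ have isomorphic balls of radius $r\ge K$. One of the
chosen $c_z$ moves $x$, hence also $y$. So $x,y\in O_z$ and $\Pc(x)=\Pc(y)$. By
Lemma~\ref{lem:basic}(i), one of the $g_z$ sends $x$ to $Tx$ and $y$ to $Ty$.
Hence $Tx$ and $Ty$ have isomorphic balls of radius $r-K$. Now iterate.
\end{proof}

\section{Entropy and word growth}\label{sec:entropy}

Let $C_\Pc(n)$ be the number of $\Pc$-itineraries of length $n$. It does not
decrease when $\Pc$ is refined, and
$h_{\rm top}(T)=\sup_\Pc\lim_n\frac1n\log C_\Pc(n)$.

\begin{pro}[Itineraries and traversals]\label{pro:growth}
At least $C_\Pc(n+1)/|\Pc|$ elements of $H_\Pc$ are products of $2n$ generators
$s_e$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:basic}(iii), every itinerary is that of a free point. For a free
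point $x$, consider the segment
\[
 x_0=x,\quad x_1=bx,\quad x_2=abx,\quad\dots,\quad x_{2n}=T^nx
\]
of its line. Choose generators $\sigma_i$ with $\sigma_ix_{i-1}=x_i$, and put
$g_x=\sigma_{2n}\cdots\sigma_1$.

Let $y$ be free, with $g_y=g_x$ and $\Pc(y)=\Pc(x)$. The word
$\sigma_{2n}\cdots\sigma_1$ carries $y_0$ to $y_{2n}$, which is $2n$ edges away.
Each letter moves a point by at most one edge, so $\sigma_iy_{i-1}=y_i$ for all
$i$. A generator crosses edges of one color only, and therefore
\[
 \{\Pc(y_{i-1}),\Pc(y_i)\}=\{\Pc(x_{i-1}),\Pc(x_i)\}\qquad(1\le i\le2n).
\]
By induction, $\Pc(y_i)=\Pc(x_i)$ for all $i$. So the pair $(g_x,\Pc(x))$
determines the itinerary of length $n+1$ of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The group $L$ is simple and finitely generated by Theorem~\ref{thm:cited}(a) and
Lemma~\ref{lem:basic}(i). Take $\Pc$ so fine that $C_\Pc(n)$ grows exponentially
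and $H_\Pc$ contains $L$ with finite index. By Proposition~\ref{pro:growth},
$H_\Pc$ has exponential growth, and hence so does $L$. By
Theorem~\ref{thm:cited}(b), $H_\Pc$ is amenable. A PNH singularity of $G$ is also
one of $H_\Pc$, and then $H_\Pc$ is torsion. Both properties pass to $L$.
\end{proof}

\section{Construction of the almost one-to-one extensions}\label{sec:construction}

\subsection{A Toeplitz word whose subwords appear late}

Put $p_k=2^{k+4}$ for $k\ge0$, and define
\[
 \kappa(n)=\min\{k\ge0:n\equiv\pm k \pmod{p_k}\}\quad(n\in\Z),
 \qquad \Phi=\{k\ge0:\kappa(k)=k\}.
\]
Then $\kappa(-n)=\kappa(n)\le|n|$. Since $p_j$ divides $p_k$ for $j\le k$, the
function $\kappa$ is constant on $n+p_{\kappa(n)}\Z$. In particular,
$\kappa^{-1}(k)=\pm k+p_k\Z$ for $k\in\Phi$. For every $\lambda\subseteq\Phi$, the
binary word
\[
 u_\lambda=\mathbf 1_\lambda\circ\kappa
\]
is therefore dyadic Toeplitz and \emph{symmetric}, meaning
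$u_\lambda(-n)=u_\lambda(n)$. It agrees with $\mathbf 1_\lambda$ on $\Phi$.

The set $\Phi$ has lower density at least $1/2$ in $\N$. Indeed, if
$n\in[0,N]\setminus\Phi$, then $k=\kappa(n)<n$, so $n=mp_k\pm k$ with
$0<mp_k\le2N$. There are at most $\sum_{k\ge0}4N/p_k=N/2$ such integers.

\begin{lem}\label{lem:word}
For every $M:\N\to\N$ there is $\Lambda\subseteq\Phi$ such that, for all $n\ge1$,
the word $u_\Lambda$ has at least $2^{\lfloor n/3\rfloor}$ subwords of length $n$,
while its restriction to $[-M(n),M(n)]$ has at most $n^3+1$.
\end{lem}

\begin{proof}
By the density bound, for each $n\ge1$ infinitely many intervals $[t,t+3n)$
contain at least $n$ elements of $\Phi$. By the pigeonhole principle, there is an
$n$-element set $J_n\subseteq[0,3n)$ such that $t+J_n\subseteq\Phi$ for infinitely
many $t$. List all pairs $(n,W)$ with $W\subseteq J_n$ as $(n_j,W_j)_{j\ge1}$, in
order of nondecreasing $n$, so that $n_j\le j$. Choose integers $t_j$ successively
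with
\[
 t_j+J_{n_j}\subseteq\Phi,\qquad t_j>M(j),\qquad t_{j+1}\ge t_j+3n_j,
\]
and put $\Lambda=\bigcup_j(t_j+W_j)$. For $i\in J_{n_j}$ we have
$u_\Lambda(t_j+i)=\mathbf 1_{W_j}(i)$. So $u_\Lambda$ has at least $2^n$ subwords
of length $3n$, which gives the lower bound.

On $[-M(n),M(n)]$ we have $\kappa<t_n$, and $\Lambda$ has at most
$\sum_{j<n}j\le n^2/2$ elements below $t_n$. So on this interval $u_\Lambda$ is the
indicator function of a union of at most $n^2$ residue classes $D$ modulo powers
of two. A subword of length $n$ starting at $m$ is determined by which of the
classes $D-i$, $0\le i<n$, contain $m$. There are at most $n^3$ of these classes,
and any two are nested or disjoint. Hence the subword is determined by the
smallest class containing $m$, or by the fact that there is none.
\end{proof}

\subsection{Lifting the Grigorchuk action}

Given $F$, apply Lemma~\ref{lem:word} with
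\begin{equation}\label{eq:M}
 M(n)=n^2\bigl(F(n^2)+1\bigr)+n,
\end{equation}
and write $u=u_\Lambda$. For $\lambda\subseteq\Phi$, put
\[
 \xi_\lambda=u\vee u_\lambda,\qquad X_\lambda=\Omega(\xi_\lambda),\qquad
 \Xc=\overline{\textstyle\bigcup_{\lambda\subseteq\Phi}X_\lambda}
 \subseteq(\{0,1\}^2)^\Z .
\]
Let $(bx)(n)=x(-n)$ and $a=Tb$. These are involutions with $ab=T$. As
$\xi_\lambda$ is symmetric and dyadic Toeplitz, $X_\lambda$ is a minimal expansive
Toeplitz $\Dinf$-system. It has positive entropy because of its first track $u$.
In particular each $X_\lambda$ is a Cantor set, and hence so is $\Xc$.

Lemma~\ref{lem:phase}, applied to the first track, gives a continuous map
$\pi:\Xc\to\Ztwo$ with $\pi(T^n\xi_\lambda)=n$. It maps each $X_\lambda$ onto
$\Ztwo$. It is $\Dinf$-equivariant on the dense set of points $T^n\xi_\lambda$,
hence everywhere. So all orbits in $\Xc$ are infinite.

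Suppose that $T^{n_i}\xi_{\lambda_i}\to x$ and $\pi(x)=0$. Then $n_i\to0$ in
$\Ztwo$, so for each $m$ we have $\kappa(m+n_i)=\kappa(m)$ for all large $i$. Thus
$x=\lim\xi_{\lambda_i}$. It follows that
\begin{equation}\label{eq:fiber}
 b\text{ fixes }\pi^{-1}(0)\text{ pointwise},\qquad
 \pi^{-1}(0)\cap X_\lambda=\{\xi_\lambda\}.
\end{equation}
Hence $\pi|_{X_\lambda}$ is almost one-to-one. Also, since $\xi_\lambda$ determines
$\lambda$, the sets $X_\lambda$ are pairwise distinct.

For $x\in\Xc$, define $b_ix=x$ if $\pi(x)\in P_i$, and $b_ix=bx$ otherwise.

\begin{pro}[The lifted action]\label{pro:lift}
The maps $a,b_0,b_1,b_2$ define an action of $G_\omega$ on $\Xc$ that fragments
$\Dinf\acts\Xc$ and makes $\pi$ equivariant. On each $X_\lambda$ this action is
faithful and satisfies \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:C}.
\end{pro}

\begin{proof}
\emph{The action.} Off $\pi^{-1}(0)$, the choice between $x$ and $bx$ is locally
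constant. On $\pi^{-1}(0)$ the two choices agree, by \eqref{eq:fiber}. So $b_i$ is
continuous. The sets $P_i$ are $b$-invariant and partition $\Ztwo\setminus\{0\}$,
so $B=\{1,b_0,b_1,b_2\}$ is a group with $Bx=\{x,bx\}$. By construction $\pi$
intertwines the generators.

The group $\Dinf$ acts freely on $\Ztwo\setminus\Z$. Hence $\pi$ is injective on
every orbit lying over this set. Such orbits are dense in each $X_\lambda$, so a
word in the generators is trivial on $X_\lambda$ if and only if it is trivial on
$\Ztwo$. Thus $G_\omega$ acts on $\Xc$, and faithfully on each $X_\lambda$.

\emph{The singularity.} The orbit of $\xi=\xi_\lambda$ is a ray with endpoint
$\xi=b\xi$, so $\xi$ is singular by Lemma~\ref{lem:basic}(iii). Let $g\xi=\xi$, and
take a shortest word with the same germ at $\xi$ as $g$. Suppose that its path
leaves $\xi$, and consider its first arrival at the vertex farthest from $\xi$. The
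next letter either fixes that vertex, and has trivial germ there, or goes back,
and cancels the germ of the previous letter. Both cases contradict the choice of
the word. So $g$ has the germ of an element of $B$; compare
\cite[Lemma~3.5]{Nek18}. Now $b_i$ is the identity on the open subset
$\pi^{-1}(P_i)\cap X_\lambda$ of $X_\lambda$. Since $P_i$ accumulates at $0$, this
subset accumulates at $\xi$, by compactness and \eqref{eq:fiber}. Hence $\xi$ is
PNH.

\emph{The orbital graphs.} By \eqref{eq:fiber}, the points of $X_\lambda$ over $\Z$
form the orbit of $\xi$. So the regular points of $X_\lambda$ are exactly those
over $\Ztwo\setminus\Z$, which is the set of regular points of $\Ztwo$. On their
orbits $\pi$ is injective and equivariant, hence an isomorphism of labeled graphs.

The graph at $z\in\Ztwo\setminus\Z$ is a line whose $n$th cell is given by
$\omega_{\nu(z+n)}$. Suppose that any $q$ consecutive terms of $\omega$ contain all
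three symbols. A block of $2^k$ cells has exactly one position $n$ with
$\nu(z+n)\ge k$. The block is determined by the offset of that position and the
symbol there. The same symbol occurs at some valuation in $[k,k+q)$, and each such
valuation recurs with period $2^{k+q}$. So the block recurs with gaps at most
$2^q\cdot2^k$, and the graph is LR.
\end{proof}

\subsection{Nonisomorphic groups}

\begin{lem}[Counting kernels]\label{lem:kernels}
Let a finitely generated group $G$ act expansively on a Cantor set $\Xc$, with all
orbits infinite. As $X$ ranges over the minimal subsets of $\Xc$, each isomorphism
type occurs as $\Alt(G,X)$ at most countably many times.
\end{lem}

\begin{proof}
The group $\widehat L=\Alt(G,\Xc)$ is finitely generated by
Theorem~\ref{thm:cited}(a). Restriction to $X$ is a homomorphism
$\widehat L\to\Alt(G,X)$. It is onto, because a clopen subset $U$ of $X$ with
$U,g_1U,g_2U$ disjoint is the trace of a clopen subset of $\Xc$ with the same
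property, by compactness.

Distinct minimal sets $X,X'$ are disjoint. A three-cycle supported close to three
points of an orbit in $X'$ is then trivial on $X$ and nontrivial on $X'$. So the
restriction maps have pairwise distinct kernels. But a finitely generated group
has only countably many homomorphisms to a given countable group.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:C}}

\begin{proof}
For every $\lambda\subseteq\Phi$, Proposition~\ref{pro:lift} gives (i) and (ii),
and Theorem~\ref{thm:B} gives (iii).

The action $G_\omega\acts\Xc$ is expansive by Lemma~\ref{lem:basic}(i), and the
$X_\lambda$ are $2^{\aleph_0}$ distinct minimal subsets. By
Lemma~\ref{lem:kernels}, the $L_\lambda$ fall into $2^{\aleph_0}$ isomorphism
classes. Keeping one $\lambda$ for each class gives (iv).

For (v), let $S$ be a finite generating set of $L_\lambda$ and let $\Gamma$ be one
of its orbital graphs. The vertices of $\Gamma$ form a dihedral orbit by
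Lemma~\ref{lem:basic}(ii), so they are dense in $X_\lambda$. Let $\Pc$ be the
partition according to the first-track letter at the origin, and take $K$ from
Lemma~\ref{lem:read}. By compactness we may enlarge $K$ so that each $s\in S$ moves
every point by at most $K$ dihedral edges. For large $r$, put
\[
 n=\lfloor r/K\rfloor\ge K,\qquad R=n\bigl(F(n^2)+1\bigr),
\]
so that $KR+n\le M(n)$ by \eqref{eq:M}.

Choose a vertex $x$ whose first track agrees with $u$ on $[-M(n),M(n)]$. Every
vertex within distance $R$ of $x$ is $T^ix$ or $T^ibx$ with $|i|\le KR$. Since $u$
is symmetric, its itinerary of length $n$ is $u|_{[i,i+n)}$. By
Lemma~\ref{lem:word}, at most $n^3+1$ itineraries of length $n$ occur in this
ball, while at least $2^{\lfloor n/3\rfloor}$ occur in $\Gamma$. So, for large $r$,
some vertex $y$ has an itinerary that does not occur within distance $R$ of $x$.
By Lemma~\ref{lem:read}, no vertex within distance $R$ of $x$ has an $r$-ball
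isomorphic to that of $y$. Therefore
\[
 R_\Gamma(r)>n\bigl(F(n^2)+1\bigr).
\]
For fixed $C$ and large $r$ we have $n\ge C$ and $n^2\ge Cr+C$, which gives
\eqref{eq:larger}.
\end{proof}

\end{document}
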